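# A Logarithmic Approximation for Fixed Charge Transportation in Undirected Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Fixed Charge Transportation (FCT) problem, one commodity must be moved from sources with given supplies to sinks with given demands. Every edge that is used incurs a fixed cost and a cost proportional to its flow. In directed networks the problem is as hard as Label Cover. In undirected networks, logarithmic or better ratios were known when there is one source, when there are no linear costs, or when all edges have proportional cost functions.

We give a deterministic polynomial-time $O(\log k)$-approximation for the general undirected problem, where $k$ is the number of sources and sinks. The ratio does not depend on the magnitudes of the supplies, demands or costs. It holds even when each edge has its own nondecreasing concave cost function, that is, for uncapacitated minimum concave-cost flow in undirected graphs. It matches the ratio of Meyerson, Munagala and Plotkin for a single source.

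## 1 Introduction

Fixed charge problems go back to work of Hirsch and Dantzig in 1954 [HD68]. Their network version is the basic model of economies of scale in transportation: a route has to be opened before it can be used, and each unit sent along it has a further cost. It can be solved exactly in time exponential in the number of sources and sinks [EMV87].

Chen, Li and Liang [CLL25] determined which of six variants of FCT have constant-factor approximations. They showed that FCT is equivalent to uncapacitated fixed charge flow in directed graphs, and asked whether a polylogarithmic ratio is possible, at least in quasi-polynomial time and without linear costs. The answer is negative under a standard assumption, because a textbook transformation transfers the Label Cover hardness of Even, Kortsarz and Slany [EKS05] to this problem (Appendix A). It remains to find out which networks do allow a good approximation. The first class to consider is that of undirected networks, where a road, pipe or cable costs the same in both directions.

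Three cases of the undirected problem have good approximations.

- With one source, it is the cost-distance problem, also called single-sink non-uniform buy-at-bulk. Meyerson, Munagala and Plotkin [MMP08] gave an $O(\log k)$-approximation, which was derandomized in [CKN01]. On $n$-vertex graphs this case is $\Omega(\log\log n)$-hard unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log\log n)})$ [CGNS08].
- Without linear costs, the algorithm of Goemans and Williamson [GW95] gives a $2$-approximation.
- When all edge costs are multiples of one concave function, tree embeddings give $O(\log k)$ [AA97, FRT04].

Non-uniform buy-at-bulk also has polylogarithmic approximations when the source-sink pairs are prescribed; see [CHKS10] and the recent work [GH26]. In FCT, however, the algorithm must decide who ships to whom, and it must respect every supply exactly. Exact constraints of this kind can make a problem much harder. For example, with hard edge capacities, undirected fixed charge flow is Label-Cover-hard for a single pair [CKLN13]. We know of no earlier polylogarithmic approximation for the general undirected problem, even with unit supplies and demands, and even in quasi-polynomial time.

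### 1.1 Formal Definitions of Problems

An instance consists of a connected undirected multigraph $G=(V,E)$, a cost function $\phi_e$ for each edge, and a nonzero vector $b\in\mathbb Z^V$ with $\sum_v b_v=0$. Vertices with $b_v>0$ are sources and vertices with $b_v<0$ are sinks. Together they are the *terminals*. We write $k$ for their number and $B$ for the total supply.

Fix a reference orientation of the edges. A flow is a vector $x\in\mathbb R^E$, and $\partial x$ is its vector of net outflows. The problem is
$$\min\ \sum_{e\in E}\phi_e(|x_e|)\qquad\text{s.t.}\qquad \partial x=b .$$

In *Fixed Charge Transportation on Undirected Graphs* (FCT-Graph), we have $\phi_e(z)=1_{z>0}\cdot f_e+c_ez$ with arbitrary $f_e,c_e\ge0$.

In *Concave Cost Flow on Undirected Graphs* (CCF-Graph), each $\phi_e$ is any nondecreasing concave function on $[0,\infty)$ with $\phi_e(0)=0$. A jump at $0$ is allowed, so this includes FCT-Graph. We assume that the values of $\phi_e$ at integers are rational and computable in polynomial time.

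### 1.2 Our Results: $O(\log k)$-Approximability

**Theorem 1.** *There is a deterministic polynomial-time $O(\log k)$-approximation algorithm for Concave Cost Flow on Undirected Graphs (CCF-Graph), and in particular for Fixed Charge Transportation on Undirected Graphs (FCT-Graph).*

All numbers may be given in binary. Table 1 places the theorem among the earlier results.

| Network | Sources | Edge costs | Approx. ratio |
|---|---|---|---|
| undirected | many | fixed only | $2$ [GW95] |
| undirected | many | multiples of one concave function | $O(\log k)$ [AA97, FRT04] |
| undirected | one | arbitrary fixed and linear | $O(\log k)$ [MMP08] |
| **undirected** | **many** | **arbitrary concave** | $O(\log k)$ **(Theorem 1)** |
| directed | many | fixed only | Label-Cover-hard ([EKS05], Appendix A) |

*Table 1: Approximability of uncapacitated single-commodity flow with concave costs.*

The theorem also covers soft capacities, where any number of cables of capacity $u_e$ and cost $f_e$ may be laid on $e$. Indeed, $f_e\lceil z/u_e\rceil$ is within a factor $2$ of $1_{z>0}\cdot f_e+f_ez/u_e$.

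**Organization.** Section 2 collects standard facts and Section 3 outlines the proof. Section 4 reduces CCF-Graph to finding a cheap rent-or-buy schedule. Section 5 constructs the schedule and proves Theorem 1, using one lemma that is proved in Section 6.

## 2 Preliminaries

**Concave Costs.** Each $\phi_e$ is subadditive, and $\phi_e(z)/z$ is nonincreasing.

There is an optimum flow $x^*$ whose support is a forest. To see this, push flow around a cycle of the support. The cost is concave in the amount pushed as long as no edge changes sign, so some edge can be emptied without increasing the cost. There are finitely many forests, and a feasible flow on a forest is unique and integral. We fix such an $x^*$ and denote its cost by $\mathrm{opt}$.

All leaves of this forest are terminals. Cutting it at terminals and branching vertices gives at most $2k$ paths, which we call *segments*. A segment $\pi$ carries the same amount $x^*_\pi>0$ along all of its edges. We put $\phi_\pi=\sum_{e\in\pi}\phi_e$, so that $\mathrm{opt}=\sum_\pi\phi_\pi(x^*_\pi)$.

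**Guessing the Optimum.** We have $\mathrm{opt}=0$ exactly when $b$ can be routed on the edges with $\phi_e(1)=0$, which is easy to test. Otherwise $\mathrm{opt}$ lies between the least positive $\phi_e(1)$ and $\sum_e\phi_e(B)$. By trying polynomially many powers of $2$, we may assume that we know $\Lambda$ with $\mathrm{opt}\le\Lambda\le2\,\mathrm{opt}$.

Let $A$ be a large constant, and put
$$D=Ak\Lambda,\qquad L=\lceil\log_2(Ak^2)\rceil .$$
Between every two vertices we add a dummy edge with cost function $1_{z>0}\cdot D$. We shall find a flow of cost $O(L\Lambda)$, where the hidden constant does not depend on $A$. For large enough $A$ this is less than $D$, so the flow uses no dummy edge. Over all guesses, we return the cheapest flow that uses no dummy edge.

**Transportation Plans.** Let $d$ be a pseudometric on $V$. A *shipment* is a pair $\tau=(u,v)$ of a source and a sink, and its length is $|\tau|=d(u,v)$. A *plan* is a multiset of $B$ shipments in which each terminal $v$ occurs $|b_v|$ times. Copies of the same pair are regarded as different shipments.

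A plan of minimum total length with fewer than $k$ different pairs can be computed in polynomial time. By LP duality, such a plan has a potential $y:V\to\mathbb R$ with $|y(u)-y(v)|\le d(u,v)$ for all $u,v$, and $y(v)-y(u)=d(u,v)$ for each of its shipments $(u,v)$.

Consider a walk from $p$ to $q$ made of shipments of this plan, each traversed from source to sink, and of other steps, each at least as long as the distance between its ends. If the shipments have total length $a$ and the other steps have total length $g$, then
$$d(p,q)\ \ge\ y(q)-y(p)\ \ge\ a-g. \tag{1}$$

**Greedy Covering.** Given finitely many balls, scan them by decreasing radius and keep each ball that is disjoint from those already kept. Then every ball meets a kept ball of at least the same radius. The same procedure applies to intervals of a cycle, ordered by any given measure. The kept intervals then have at least one third of the measure of the union of all the intervals.

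## 3 Overview of Techniques

The single-source algorithm of [MMP08] repeatedly merges two demands at a randomly chosen one of their locations, which preserves the demands in expectation. A supply and a demand cannot be merged in this way. Once we commit to a shipment, undoing it may cost as much as making it, and these losses multiply from round to round. This is why greedy matching has a polynomial approximation ratio [RT81]. Our algorithm commits to no shipment until the end.

**Reduction to Rent-or-Buy Schedules.** For each power of two $U$, in decreasing order, we solve a linear problem. An edge is either rented at price $\phi_e(U)/U$ per unit, or bought once for $\phi_e(U)$. The resulting flows $x^U$ may all have a large true cost. We combine them by rounding each circulation $x^{2U}-x^U$ to multiples of $U$ and summing. The sum telescopes, so the losses add instead of multiplying.

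The use of one problem per power of two resembles capacity scaling [EK72] and the rent-or-buy decomposition of Goel and Estrin [GE05]. The telescoping has the same form as in the fundamental lemma of real interpolation theory [BL76].

**Deciding What to Buy.** We turn rent into credit at terminals. When the credit in a ball of radius about $\rho$ reaches a threshold, we open a center, as in online facility location [Fot07]. We connect nearby centers of the same radius, as in the online Steiner forest algorithm of Berman and Coulston [BC97]. There are $O(\log k)$ radii. For each of them, the credit given in balls that contain a substantial piece of the optimum is worth $O(\mathrm{opt})$ in total, over all values of $U$.

**Choosing the Radii.** The main difficulty is to give a constant fraction of the credit in such balls without knowing the optimum. The length of a shipment need not be the right radius, since many short shipments may line up to do the work of one long edge of the optimum. Trying all radii would lose another logarithmic factor. We instead split the current plan greedily into nearly straight chains, and use only radii comparable to the length of the chain. Section 6 proves that this suffices.

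## 4 Reduction from Concave Cost Flow (CCF-Graph) to Rent-or-Buy Schedules

Let $h=\lceil\log_2B\rceil$. A *schedule* passes through the *levels* $U=2^h,2^{h-1},\dots,1$ in this order. The edges of $G$, including the dummy edges, are called *ordinary*. At level $U$, an ordinary edge $e$ has length $\phi_e(U)$.

At level $U$ the schedule may *buy* an ordinary edge $e$. It then pays $\phi_e(U)$ and adds a parallel copy of $e$, which has length $0$ from then on. We write $d$ for the current shortest-path pseudometric. Distances never increase, and they are always at most $D$.

The current *rent* is
$$R=\frac1U\cdot\min\Big\{\sum_{e\text{ ordinary}}\phi_e(U)\,|x_e|\ :\ \partial x=b\Big\},$$
where $x$ may use the copies bought so far. Equivalently, $UR$ is the length of an optimum plan for $d$. Let $R_U$ be the rent at the end of level $U$, and let $P$ be the total payment for bought edges.

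**Lemma 2.** *Given a schedule, we can compute in polynomial time a feasible flow of cost at most $2P+3\sum_U R_U$.*

*Proof.* Let $x^U$ be a flow with forest support that attains $R_U$. It is integral, and its entries are at most $B$ in absolute value. We view all these flows in the final multigraph, with value $0$ on copies that did not yet exist.

For $U<2^h$, the vector $C^U=x^{2U}-x^U$ is a circulation. Consider the circulations $z$ with
$$\lfloor C^U_e/U\rfloor\le z_e\le\lceil C^U_e/U\rceil\quad\text{for all }e.$$
They form an integral polytope that contains $C^U/U$. No coordinate changes sign on it, so $\sum_{e\text{ ordinary}}\phi_e(U)|z_e|$ is linear there. Take an integral minimizer $z$ and put $Z^U=Uz$. Define
$$X\ :=\ x^1+\sum_{U<2^h}Z^U\ =\ x^{2^h}+\sum_{U<2^h}(Z^U-C^U). \tag{2}$$
Then $\partial X=b$.

On ordinary edges we use the first expression in (2). The entries of $Z^U$ are multiples of $U$, so subadditivity and the choice of $z$ give
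$$\sum_{e\text{ ordinary}}\phi_e(|Z^U_e|)\le\sum_{e\text{ ordinary}}\frac{\phi_e(U)}{U}|Z^U_e|\le\sum_{e\text{ ordinary}}\frac{\phi_e(U)}{U}|C^U_e|\le 2R_{2U}+R_U .$$
The integral flow $x^1$ costs at most $R_1$ on ordinary edges. By subadditivity again, $X$ costs at most $3\sum_UR_U$ on them.

On a copy of $e$ bought at level $U'$, we use the second expression. For $U>U'$, both $C^U$ and $Z^U$ vanish on the copy. For $U\le U'$, they differ by at most $U$. The flow $x^{2^h}$ vanishes on the copy unless $U'=2^h$. In that case its absolute value is at most $U'$, and the sum only runs over $U<U'$.

In either case $|X|\le2U'$ on the copy, so its cost under $\phi_e$ is at most $2\phi_e(U')$. All copies together cost at most $2P$. Finally, moving the flow on each copy to its original edge does not increase the cost. ∎

## 5 $O(\log k)$-Approximation for Concave Cost Flow (CCF-Graph)

We construct a schedule with $P+\sum_UR_U=O(L\Lambda)$. We use the following constants, which we have not optimized:
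$$\epsilon=10^{-6},\qquad \delta=\epsilon^2,\qquad M=10^8 .$$

### 5.1 Splitting a Plan into Chains

Take an optimum plan for $d$, and ignore its shipments of length $0$. A *chain* is a nonempty sequence of different shipments $(u_1,v_1),\dots,(u_m,v_m)$. Its *length* is $\sum_i d(u_i,v_i)$, and its *jumps* are the distances $d(v_i,u_{i+1})$. Its *score* is its length minus twice the sum of its jumps.

We repeatedly remove a chain of maximum score among the remaining shipments, until none is left. The scores of the removed chains are positive and nonincreasing. For a shipment $\tau$, let $\lambda(\tau)$ be the length of the removed chain that contains it.

This takes polynomial time. By (1), a cyclic sequence of shipments has jumps totalling at least its length, and so has negative score. Hence a best chain repeats no source-sink pair, and it is a longest path in a digraph without positive cycles. We remove as many copies of it as are available, which exhausts one of the fewer than $k$ pairs.

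A removed chain of length $\lambda$ has jumps totalling less than $\lambda/2$. It is therefore a walk of total length at most $3\lambda/2$, and (1) gives $\lambda\le2D$. The next lemma shows that it cannot spend much of its length in a small region.

**Lemma 3.** *Consider some shipments of one removed chain. Suppose that each has length at most $w$ and has an endpoint in a common set of diameter at most $\Delta$. Then their total length is at most $4\Delta+10w$.*

*Proof.* We may assume that there are at least two. Let $(u_i,v_i)$ and $(u_j,v_j)$ be the first and the last of them, and put $\Delta'=d(v_i,u_j)\le\Delta+2w$. Let $a$ and $g$ be the total lengths of the shipments and of the jumps between these two.

Deleting the shipments in between does not raise the score, so $a-2g\ge-2\Delta'$. By (1), $a-g\le\Delta'$. Thus
$$a=2(a-g)-(a-2g)\le4\Delta',$$
and the total is at most $a+2w\le4\Delta+10w$. ∎

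### 5.2 The Algorithm

Let $\rho_0=\Lambda/k$. The set of *radii* is $\mathcal S=\{2^j\rho_0:\ j\ge0,\ 2^j\rho_0\le D\}$, so $|\mathcal S|\le L+1$.

For each $\rho\in\mathcal S$ we keep a set $Q_\rho$ of terminals, called *centers*, and a *credit* $\kappa_\rho(v)$ for each terminal $v$. A terminal is *$\rho$-covered* if it is currently within distance $4\rho$ of $Q_\rho$. Initially all credits are $0$, the set $Q_{\rho_0}$ contains every terminal, and the other sets $Q_\rho$ are empty. Centers and credits are kept from one level to the next.

There are two rules.

- **Open.** If a terminal $v$ is $\rho$-uncovered and the terminals within distance $2\rho$ of $v$ have total $\rho$-credit at least $1$, add $v$ to $Q_\rho$.
- **Link.** If $q,q'\in Q_\rho$ and $0<d(q,q')\le M\rho$, buy the ordinary edges of a shortest path between them.

**Algorithm 1.** For $U=2^h,2^{h-1},\dots,1$, set a clock to $0$ and repeat the following steps.

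1. Apply Open and Link until neither applies. If the clock is at $1$, end the level.
2. Compute an optimum plan for $d$ and split it into chains.
3. Set the growth rates of all credits to $0$. Then consider each shipment $\tau$ of positive length, each endpoint $v$ of $\tau$, and each $\rho\in\mathcal S\cap[\lambda(\tau)/M,\ M\lambda(\tau)]$. If $v$ is $\rho$-uncovered, add $|\tau|/(U\rho)$ to the growth rate of $\kappa_\rho(v)$.
4. Run the clock, with the credits growing at these rates, until it reaches $1$ or Open applies.

We call one execution of Step 4 a *run*. Each run is followed by an opening or by the end of a level, so there are at most $k|\mathcal S|+h+1$ runs. Each Link step for $\rho$ merges two zero-distance classes of $Q_\rho$, so their number is at most the final size of $Q_\rho$. Each run lengthens a common denominator of the credits and the clock by polynomially many bits. The algorithm therefore takes polynomial time.

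During a run, $d$ is fixed and the following properties hold.

- **(P1)** The total $\rho$-credit within distance $2\rho$ of a $\rho$-uncovered terminal is at most $1$.
- **(P2)** If two $\rho$-covered terminals are within distance $(M-8)\rho$, then they are within distance $8\rho$.
- **(P3)** Every shipment of positive length is longer than $M\rho_0$.

For (P2), the two covering centers are within distance $M\rho$, so they are at distance $0$ by the Link rule. Property (P3) is the Link rule for $\rho_0$.

### 5.3 Analysis of Approximation Ratio

We give one unit of $\rho$-credit the *value* $\rho$. Let $\mathcal I$ be the integral of the rent $R$ over the clock, summed over all levels. The rent does not increase within a level, so
$$\sum_UR_U\le\mathcal I. \tag{3}$$

**Lemma 4.** $P=O(\Lambda+\mathcal I)$.

*Proof.* A shipment $\tau$ gives credit to at most two endpoints and for $O(1)$ radii, each time producing value at rate $|\tau|/U$. So the total value of all credit is $O(\mathcal I)$.

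When a center is opened for $\rho$, the terminals then within distance $2\rho$ of it hold at least one unit of $\rho$-credit. These sets are disjoint for different centers of $Q_\rho$. Otherwise, since distances never increase, the later center would have been covered. Hence, for $\rho>\rho_0$, the quantity $\rho|Q_\rho|$ is at most the value of all $\rho$-credit. Also $\rho_0|Q_{\rho_0}|=\Lambda$. The lemma follows from $P\le\sum_\rho M\rho|Q_\rho|$. ∎

It remains to bound $\mathcal I$. At level $U$, call a segment $\pi$ of the optimum *heavy* if $x^*_\pi\ge U$, and *light* otherwise. We account for the light segments through
$$\ell_U=\sum_{\pi\text{ light}}\frac{x^*_\pi}{U}\cdot\min\{D,\ \phi_\pi(U)\}.$$

**Lemma 5.** $\sum_U\ell_U\le(L+4)\Lambda$.

*Proof.* Fix $\pi$, and list the levels $U>x^*_\pi$ in increasing order. Each contributes at most $\phi_\pi(x^*_\pi)$, because $\phi_\pi(z)/z$ is nonincreasing. The $j$-th also contributes at most $2^{1-j}D$. So the total for $\pi$ is at most
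$$L\,\phi_\pi(x^*_\pi)+2^{1-L}D\ \le\ L\,\phi_\pi(x^*_\pi)+2\Lambda/k .$$
Now sum over the at most $2k$ segments. ∎

For the heavy segments, regard each ordinary edge as a copy of $[0,1]$ stretched to its current length. This extends $d$ to interior points of edges, and these distances also never increase. Write $\mathrm{Ball}(v,\rho)$ for the current closed ball in this space.

Let $\mu$ be the measure that spreads mass $\phi_e(|x^*_e|)$ uniformly over each ordinary edge $e$. It does not change with time, and its total mass is $\mathrm{opt}$. Any part of a heavy segment has mass at least its current length.

We call a terminal $v$ *$\rho$-anchored* if currently $\mu(\mathrm{Ball}(v,\rho))\ge\delta\rho$. Credit for radius $\rho$ is *anchored* if its recipient is $\rho$-anchored at the moment it is given.

**Lemma 6.** *The total value of anchored credit, over all levels, is at most $|\mathcal S|\cdot\mathrm{opt}/\delta$.*

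*Proof.* Fix $\rho$. For a point $p$, let $N(p)$ be the amount of $\rho$-credit given to terminals at moments when they are within distance $\rho$ of $p$.

Consider the last run in which such credit is given, and let $v$ be a recipient in that run. All other recipients are still within distance $\rho$ of $p$, and hence within $2\rho$ of $v$. Since $v$ is $\rho$-uncovered, (P1) gives $N(p)\le1$.

Each unit of anchored $\rho$-credit contributes at least $\delta\rho$ to $\int N\,d\mu$, and this integral is at most $\mathrm{opt}$. So the anchored $\rho$-credit has value at most $\mathrm{opt}/\delta$. ∎

The following lemma is proved in Section 6.

**Lemma 7.** *During every run at level $U$, the value of anchored credit grows at rate at least $R/3000-4000\,\ell_U$.*

*Proof of Theorem 1.* Integrate Lemma 7 over all levels. With Lemmas 5 and 6, this gives
$$\frac{\mathcal I}{3000}\ \le\ \frac{(L+1)\,\mathrm{opt}}{\delta}+4000(L+4)\Lambda .$$
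Thus $\mathcal I=O(L\Lambda)$. By (3), Lemma 4 and Lemma 2, we obtain a feasible flow of cost $O(L\Lambda)$, with a hidden constant independent of $A$. As explained in Section 2, it uses no dummy edge. Its cost is $O(\log k)\cdot\mathrm{opt}$. ∎

## 6 Lower Bound on the Anchored Credit (Proof of Lemma 7)

Fix a run, together with its plan and chains. Call a shipment $\tau$ *productive* if, for some $\rho\in\mathcal S\cap[\lambda(\tau)/M,\ M\lambda(\tau)]$, it has an endpoint that is both $\rho$-uncovered and $\rho$-anchored. Such a shipment produces anchored value at rate at least $|\tau|/U$. It therefore suffices to prove
$$\sum_{\tau\text{ productive}}|\tau|\ \ge\ U\,\big(R/3000-4000\,\ell_U\big). \tag{4}$$

### 6.1 Alternating Cycles and Blocks

Form a directed multigraph whose arcs are the shipments of the plan and, for each segment $\pi$, exactly $x^*_\pi$ copies of $\pi$ directed against its flow. Every vertex has equal indegree and outdegree, so the arcs split into simple directed cycles. Each cycle uses a segment at most once.

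Give a heavy arc $\pi$ the length $\phi_\pi(U)$. Give a light arc the distance between its ends, which is at most $\min\{D,\phi_\pi(U)\}$. The light arcs of all cycles then have total length at most $U\ell_U$.

From now on, "shipment" means a shipment of positive length, and we ignore cycles that contain none. The part of a cycle between two consecutive shipments is a *gap*. Its length comes from heavy and light arcs. By (1), the gaps of a cycle are in total at least as long as its shipments.

An *interval* is a sequence of consecutive shipments on a cycle, together with the gaps between them. We allow it to wind around the cycle. Its *size* is the total length of its shipments. It is *clean* if its gaps have total length at most $1/1000$ of its size.

A clean interval repeats no shipment. Indeed, an interval that completes $t\ge1$ turns has gap length at least $t/(t+1)$ times its size. A *block* is a clean interval that cannot be extended to a longer clean interval. A single shipment is clean, so every shipment lies in some block.

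The *margins* of a block of size $W$ are the two stretches of the cycle, each of length $W/100$, just before and just after the block. A margin may end in the middle of an arc. The block and its margins have total length at most $2W$, which is at most the length of the cycle.

**Claim 8.** *Each margin of a block of size $W$ contains gap length at least $5\epsilon W$.*

*Proof.* This is clear if the margin meets no shipment. Otherwise, extend the block through the farthest shipment that the margin meets. The block is clean and the extension is not. So the added gaps are longer than $1/1000$ of the added shipments. All added gaps lie in the margin, and the added shipments include all shipment length in the margin. Gaps therefore make up at least $1/1001$ of the margin, and $W/100100\ge5\epsilon W$. ∎

Call a block of size $W$ *spoiled* if one of its margins contains light length at least $\epsilon W$. By Claim 8, each margin of an unspoiled block contains parts of heavy segments of total length, and hence of mass, at least $\epsilon W$.

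On each cycle, apply greedy covering to the spoiled blocks enlarged by their margins, ordered by total length. A kept interval that comes from a block of size $W$ has length at most $2W$ and contains light length at least $\epsilon W$. So the shipments that lie in spoiled blocks have total length at most $6U\ell_U/\epsilon$.

All other shipments lie in unspoiled blocks. Apply greedy covering to these blocks, ordered by size. We obtain a family $\mathcal B$ of unspoiled blocks, no two sharing a shipment, with total size at least
$$\frac U3\Big(R-\frac{6\ell_U}{\epsilon}\Big). \tag{5}$$

### 6.2 Useful Shipments

**Lemma 9.** *Let a block of $\mathcal B$ have size $W$, and let $\rho$ be the radius in $\mathcal S\cap[W/32,\ W/16)$. The block contains shipments of total length at least $W/500$ such that each of them, say $\tau$, satisfies:*

1. *$\lambda(\tau)\ge W/500$;*
2. *some endpoint $z(\tau)$ of $\tau$ is $\rho$-uncovered and has $\mu(\mathrm{Ball}(z(\tau),\rho))\ge\epsilon W$.*

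*Proof.* The radius exists because $W>M\rho_0$ by (P3), and $W\le2D$ by (1).

The *front* of the block is its shortest prefix of size at least $W/100$. The *back* is its shortest suffix of size at least $W/100$. They may share a shipment. Mark the source of each shipment in the front, and the sink of each shipment in the back.

A marked terminal is within distance $W/100+W/1000$ of the corresponding end of the block. It is thus within distance $0.021W\le\rho$ of every heavy point of the adjacent margin. So its ball of radius $\rho$ has mass at least $\epsilon W$.

Let $z$ be a mark in the front and $z'$ a mark in the back. The part of the block from $z$ to $z'$ has shipment length between $0.98W$ and $W$, and gap length at most $W/1000$. Using (1),
$$8\rho<W/2<d(z,z')\le2W\le64\rho .$$
By (P2), $z$ and $z'$ are not both $\rho$-covered. Hence all marks in the front are $\rho$-uncovered, or all marks in the back are. Let $J$ be such a side, and let $a\ge W/100$ be its size. Every shipment in $J$ has property 2.

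Now consider the greedy splitting at the moment when exactly the chains of score at least $W/500$ have been removed. Let $r$ be the total length of the shipments of $J$ removed by then. They have property 1, because the length of a chain is at least its score.

If no shipment of $J$ remains, then $r=a$. Otherwise the remaining ones, in their order in $J$, form a chain of length $a-r$ whose jumps total at most $r+W/1000$. Its score is less than $W/500$, so
$$a-3r-\frac{W}{500}<\frac{W}{500}.$$
In both cases $r\ge W/500$. ∎

We call the shipments given by Lemma 9 *useful*, and write $W(\tau)$ for the size of the block of $\mathcal B$ that contains $\tau$. By (5), the useful shipments have total length at least
$$U\,\big(R/1500-4000\,\ell_U\big). \tag{6}$$

Suppose that a useful shipment has $W(\tau)\ge\epsilon\lambda(\tau)/2$. Then the radius $\rho$ of Lemma 9 satisfies
$$\frac{\lambda(\tau)}M\le\frac{\epsilon\lambda(\tau)}{64}\le\rho\le\frac{500\,\lambda(\tau)}{16}\le M\lambda(\tau).$$
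Since $\epsilon W(\tau)\ge\delta\rho$, the terminal $z(\tau)$ is $\rho$-anchored. So $\tau$ is productive.

### 6.3 Useful Shipments in Much Longer Chains

Call the other useful shipments *fine*. They satisfy $W(\tau)<\epsilon\lambda(\tau)/2$, so their chain greatly overestimates the size of their block. However, each of them lies near a small piece of the optimum. If a chain contains many of them, these pieces add up and anchor it at a radius comparable to its length.

**Lemma 10.** *In a removed chain of length $\lambda$, the fine shipments that are not productive have total length at most $178\,\epsilon\lambda$.*

*Proof.* Since $M\rho_0<\lambda\le2D$, there is a radius $\sigma\in\mathcal S\cap[\epsilon\lambda,\ 2\epsilon\lambda)$. It lies in $[\lambda/M,M\lambda]$. Every fine shipment $\tau$ of the chain satisfies
$$|\tau|\le W(\tau)<\sigma/2,\qquad \mu\big(\mathrm{Ball}(z(\tau),W(\tau))\big)\ge\epsilon W(\tau). \tag{7}$$
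If $\tau$ is not productive, then $z(\tau)$ is $\sigma$-covered or is not $\sigma$-anchored. We bound the two cases separately.

*Covered endpoints.* Any two terminals on the chain are within distance $3\lambda/2\le(M-8)\sigma$. By (P2), the $\sigma$-covered ones form a set of diameter at most $8\sigma$. By Lemma 3, the fine shipments with $z(\tau)$ in this set have total length at most
$$32\sigma+5\sigma\le74\,\epsilon\lambda .$$

*Unanchored endpoints.* View the chain as a walk of length at most $3\lambda/2$, and cut it into at most $4\lambda/\sigma$ pieces of length at most $\sigma/2$. Fix a piece. Let $T$ be the set of fine shipments whose endpoint $z(\tau)$ lies in this piece and is not $\sigma$-anchored, and assume that $T$ is nonempty.

Let $z_0$ be one of these endpoints. All the balls $\mathrm{Ball}(z(\tau),W(\tau))$ with $\tau\in T$ lie inside $\mathrm{Ball}(z_0,\sigma)$, which has mass less than $\delta\sigma$. Apply greedy covering to them. By (7), the radii of the kept balls sum to at most $\delta\sigma/\epsilon=\epsilon\sigma$.

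Assign each $\tau\in T$ to a kept ball that meets its own ball and has radius $w\ge W(\tau)$. The shipments assigned to this kept ball have length at most $w$, and their endpoints $z(\tau)$ form a set of diameter at most $4w$. By Lemma 3, their total length is at most $26w$. So $T$ has total length at most $26\,\epsilon\sigma$. Summing over the pieces gives $104\,\epsilon\lambda$.

The two bounds add up to $178\,\epsilon\lambda$. ∎

The lengths of the removed chains sum to $UR$. By (6) and Lemma 10, the productive shipments have total length at least
$$U\Big(\frac R{1500}-178\,\epsilon R-4000\,\ell_U\Big)\ \ge\ U\Big(\frac R{3000}-4000\,\ell_U\Big).$$
This is (4), which completes the proofs of Lemma 7 and Theorem 1. ∎

## 7 Discussion

Exact supplies at many sources make directed fixed charge flow as hard as Label Cover. Theorem 1 shows that in undirected networks they still allow the logarithmic ratio that [MMP08] obtained for one source.

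Several questions remain. Our instances are balanced, as in [CLL25]. In an undirected network, excess supply cannot be absorbed by a dummy sink, since that sink would create shortcuts between the sources. Is there an $O(\log k)$-approximation when the supplies are only upper bounds? Does the ratio extend to fixed charges on vertices, where it would be tight by Set Cover hardness? Finally, our constant is very large, and it would be useful to reduce it to a practical size.

## Appendix A: Label Cover Hardness of Pure Fixed Charge Transportation (PFCT)

PFCT is the bipartite problem of [CLL25] in which sources ship directly to sinks and there are no linear costs. We record how its hardness follows from known results.

In directed Fixed Cost Flow, each arc $e$ has an integer capacity $u_e$ and a fixed cost $f_e$. The goal is to find the cheapest set of arcs that supports an $s$-$t$ flow of a given value. Even, Kortsarz and Slany [EKS05] proved that, for every constant $\gamma>0$, this problem has no $2^{\log^{1-\gamma}n}$-approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$. Since their proof is a quasi-polynomial-time reduction, it also rules out quasi-polynomial-time algorithms.

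Take a feasible instance with net supplies $b_v$, and apply the standard removal of capacities [AMO93]. Each arc $e$ becomes a sink with demand $u_e$. Each vertex $v$ becomes a source with supply $b_v+\sum_{e\text{ entering }v}u_e\ge0$, and sources with supply $0$ are deleted. For $e=(v,w)$, the pair $(v,e)$ has fixed cost $f_e$ and the pair $(w,e)$ has fixed cost $0$. All other pairs have prohibitively large cost.

Sending $x_e$ units on $(v,e)$ and $u_e-x_e$ units on $(w,e)$ is a cost-preserving bijection between feasible flows and PFCT solutions that avoid the prohibited pairs. So PFCT, and hence FCT, inherits the same hardness.

## References

[AA97] B. Awerbuch and Y. Azar. Buy-at-bulk network design. *FOCS*, 1997.

[AMO93] R. Ahuja, T. Magnanti and J. Orlin. *Network Flows*. Prentice Hall, 1993.

[BC97] P. Berman and C. Coulston. On-line algorithms for Steiner tree problems. *STOC*, 1997.

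[BL76] J. Bergh and J. Löfström. *Interpolation Spaces: An Introduction*. Springer, 1976.

[CGNS08] J. Chuzhoy, A. Gupta, J. Naor and A. Sinha. On the approximability of some network design problems. *ACM Trans. Algorithms*, 2008.

[CHKS10] C. Chekuri, M. Hajiaghayi, G. Kortsarz and M. Salavatipour. Approximation algorithms for nonuniform buy-at-bulk network design. *SIAM J. Comput.*, 2010.

[CKLN13] D. Chakrabarty, R. Krishnaswamy, S. Li and S. Narayanan. Capacitated network design on undirected graphs. *APPROX*, 2013.

[CKN01] C. Chekuri, S. Khanna and J. Naor. A deterministic algorithm for the cost-distance problem. *SODA*, 2001.

[CLL25] Y. Chen, S. Li and Z. Liang. Complexity and approximation algorithms for fixed charge transportation problems. arXiv:2504.18037, 2025.

[EK72] J. Edmonds and R. Karp. Theoretical improvements in algorithmic efficiency for network flow problems. *J. ACM*, 1972.

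[EKS05] G. Even, G. Kortsarz and W. Slany. On network design problems: fixed cost flows and the covering Steiner problem. *ACM Trans. Algorithms*, 2005.

[EMV87] R. Erickson, C. Monma and A. Veinott. Send-and-split method for minimum-concave-cost network flows. *Math. Oper. Res.*, 1987.

[Fot07] D. Fotakis. A primal-dual algorithm for online non-uniform facility location. *J. Discrete Algorithms*, 2007.

[FRT04] J. Fakcharoenphol, S. Rao and K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. *J. Comput. Syst. Sci.*, 2004.

[GE05] A. Goel and D. Estrin. Simultaneous optimization for concave costs: single sink aggregation or single source buy-at-bulk. *Algorithmica*, 2005.

[GH26] I. Gholami and M. Hajiaghayi. Nonuniform buy-at-bulk network design: tight approximation and LP integrality gap. arXiv:2611.06894, 2026.

[GW95] M. Goemans and D. Williamson. A general approximation technique for constrained forest problems. *SIAM J. Comput.*, 1995.

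[HD68] W. Hirsch and G. Dantzig. The fixed charge problem. *Naval Res. Logist. Quart.*, 1968. First issued as a RAND report in 1954.

[MMP08] A. Meyerson, K. Munagala and S. Plotkin. Cost-distance: two metric network design. *SIAM J. Comput.*, 2008. Preliminary version in *FOCS*, 2000.

[RT81] E. Reingold and R. Tarjan. On a greedy heuristic for complete matching. *SIAM J. Comput.*, 1981.
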